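\documentclass{amsproc}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Real}{\mathbb{R}}
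\newcommand{\Co}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Holonomy of arbitrary contact sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The horizontal holonomy algebras of contact sub-Riemannian manifolds are classified with no assumption on the Reeb vector field. The list consists of the Riemannian holonomy algebras, certain codimension-one ideals in the holonomy algebras of Hermitian symmetric spaces, and exactly two further algebras, which occur in dimension nine and are not ideals in any Riemannian holonomy algebra. Outside a short list, the holonomy forces the manifold to be K-contact.
\end{abstract}

\maketitle

\section{Introduction}

Let $\theta$ be a contact form on a connected manifold $M$ of dimension $2m+1\geq5$, and let $g$ be a positive definite metric on $D=\ker\theta$. These data determine the Schouten connection $\nabla$, whose parallel transports along loops tangent to $D$ form the horizontal holonomy group. Its study began in \cite{FGR}; a general theory is given in \cite{CGJK}.

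Galaev \cite{Gal} considered the K-contact case, in which the Reeb field $\xi$ preserves $g$. For complete $\xi$, he proved that the horizontal holonomy algebra $\hol(\nabla)$ is an ideal of codimension at most one in a Riemannian holonomy algebra. Galaev, Leistner and Leitner \cite{GLL} removed the completeness assumption, compared $\nabla$ with the adapted connection when the torsion $\tau=\frac12\mathcal L_\xi g$ is a Codazzi tensor, and classified the holonomy algebras of pseudo-Hermitian manifolds. They left open the classification for general structures with $\tau\neq0$. K-contact structures with indefinite metric are studied in \cite{Kokin}.

Here we determine all horizontal holonomy algebras of contact sub-Riemannian manifolds (Theorem~\ref{thMain}). The list of \cite{Gal} turns out to be valid without any hypothesis, except in dimension nine, where exactly two new algebras must be added.

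Section~\ref{secCon} collects the required facts about connections. As in \cite{Gal,GLL}, we work with the Wagner connection. In Section~\ref{secBianchi}, we derive consequences of its Bianchi identity; the main one produces elements of rank at most four in the holonomy algebra. Irreducible linear Lie algebras containing such elements are found in Section~\ref{secLin}.

Sections~\ref{secIrr} and~\ref{secRed} describe the irreducible and the reducible algebras compatible with non-zero torsion. The use of normal spaces to the orbits is borrowed from geometric proofs of Berger's theorem, see \cite{Olmos}. Section~\ref{secClassif} contains the main theorem, together with a short list outside of which the torsion must vanish.

In Section~\ref{secEx}, we construct manifolds with the two new holonomy algebras. We also exclude the algebra $\spl(k)\oplus\un(1)$, which remained a candidate for the adapted holonomy in \cite{GLL}, show that the horizontal holonomy need not be normal in the adapted one, and discuss parallel spinors.

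\section{Connections and holonomy}\label{secCon}

The facts in this section may be found in \cite[Sections 2--4]{Gal} and \cite[Sections 2, 3]{GLL}; those about holonomy go back to \cite{FGR,CGJK}.

Let $\pi:TM\to D$ be the projection along $\xi$. {\it The Schouten connection} is the unique metric horizontal connection on $D$ with $\nabla_XY-\nabla_YX=\pi[X,Y]$. A field $N$ of endomorphisms of $D$ extends it to a connection on the vector bundle $D$ by $\nabla^N_\xi X=[\xi,X]+NX$. This extension is metric exactly when the symmetric part of $N$ is $\tau$, regarded as an endomorphism. Its curvature satisfies
\begin{equation}\label{BianchiN}
\mathfrak S\,R^N(X,Y)Z=\mathfrak S\,d\theta(X,Y)NZ,\qquad X,Y,Z\in D,
\end{equation}
where $\mathfrak S$ is the cyclic sum. The choice $N=\tau$ gives {\it the adapted connection} $\nabla^\tau$. {\it The Wagner connection} $\nabla^W$ is the unique extension whose curvature vanishes on the bivector $(d\theta)^{-1}$. It has $N=\tau+C$ with $C$ skew-symmetric, $C$ is a multiple of $R^\tau((d\theta)^{-1})$, and
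$$\Hol(\nabla^W)=\Hol(\nabla).$$
If $\tau\equiv0$, then $R^W(\xi,X)=-\nabla_XC$.

Fix $o\in M$. Any point can be joined to $o$ by a horizontal curve, and parallel transport of $(d\theta,N,R^W)$ along it gives tensors $(\omega,N,R)$ on $D_o$. We call them {\it the transported triples}. Each such $R$ takes values in $\hol_o(\nabla)$, and the horizontal Ambrose--Singer theorem says that
\begin{equation}\label{AS}
\hol_o(\nabla)=\spn\{R(A)\mid (\omega,N,R)\text{ is a transported triple},\ A\in\wedge^2D_o,\ \omega(A)=0\}.
\end{equation}

By a {\it curvature tensor} on a Euclidean space $V$ we mean an $\so(V)$-valued 2-form satisfying the usual first Bianchi identity. A subalgebra of $\so(V)$ spanned by the values of curvature tensors is a Riemannian holonomy algebra, and every Riemannian holonomy algebra is realized by a metric on a ball \cite{Besse,Bryant}.

\section{The Bianchi identity}\label{secBianchi}

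Let $V$ be a Euclidean space of dimension $2m\geq6$, and let $\h\subset\so(V)$ be a subalgebra. We identify $\wedge^2V$ with $\so(V)$ by $(x\wedge y)z=\la x,z\ra y-\la y,z\ra x$, so that $\la A,x\wedge y\ra=\la Ax,y\ra$, and we write $R(x\wedge y)=R(x,y)$.

{\it A triple for $\h$} consists of a non-degenerate 2-form $\omega$, an endomorphism $N$, and an $\h$-valued 2-form $R$ such that
\begin{equation}\label{B}
\mathfrak S\,R(x,y)z=\mathfrak S\,\omega(x,y)Nz.
\end{equation}
By \eqref{BianchiN}, transported triples are triples for $\hol_o(\nabla)$. Let $\tau$ and $C$ be the symmetric and skew-symmetric parts of $N$, define $\psi$ by $\omega(x,y)=\la\psi x,y\ra$, and put $T=\psi^{-1}\tau$. Then $T\in\spl(V,\omega)$, so $\tr T=0$ and opposite eigenvalues of $T$ have equal multiplicities. Define an operator $K$ on $\wedge^2V$ by
$$K(x\wedge y)=\psi x\wedge\tau y+\tau x\wedge\psi y=(\wedge^2\psi)(x\wedge Ty+Tx\wedge y).$$
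The element $K(x\wedge y)$ has rank at most four, and
\begin{equation}\label{Kzero}
K(x\wedge y)=0\quad\Longrightarrow\quad x\wedge Tx\wedge y=0.
\end{equation}

\begin{lem}\label{lemK}
The operator $K$ is skew-symmetric, and for $A\in\h^\perp$,
\begin{equation}\label{RA}
R(A)=-K(A)+\la\psi,A\ra C-\la C,A\ra\psi.
\end{equation}
In particular, $K(A)\in\h$ if $A$ is orthogonal to $\h$, $\psi$ and $C$.
\end{lem}

{\bf Proof.} Let $Q=R-\omega\otimes C$ and $b(x,y,z,w)=\la\mathfrak S\,Q(x,y)z,w\ra$. Since $Q$ is $\so(V)$-valued,
$$2\la Q(x,y)z,w\ra-2\la Q(z,w)x,y\ra=b(x,y,z,w)+b(y,z,w,x)-b(z,w,x,y)-b(w,x,y,z).$$
Substituting $b(x,y,z,w)=\la\mathfrak S\,\omega(x,y)\tau z,w\ra$, we obtain
$$\la Q(A),B\ra-\la Q(B),A\ra=-\la K(A),B\ra,$$
an identity that appears in \cite[Section 2.2]{GLL}. It remains to note that $\la R(B),A\ra=0$ for $A\in\h^\perp$. \qed

\begin{lem}\label{lemForms}
If $\phi$ is an $\h$-invariant $k$-form and $k\leq m-1$, then $N\cdot\phi=0$.
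\end{lem}

{\bf Proof.} Write $R=\sum\rho_a\otimes L_a$ with $L_a\in\h$. The maps $\phi\mapsto\sum\rho_a\wedge(L_a\cdot\phi)$ and $\phi\mapsto\omega\wedge(N\cdot\phi)$ are derivations of $\wedge V^*$. By \eqref{B} they agree on $V^*$, hence everywhere. Thus $\omega\wedge(N\cdot\phi)=0$ for invariant $\phi$. Multiplication by $\omega$ is injective in degrees at most $m-1$. \qed

\smallskip

In particular, if $\h$ commutes with an orthogonal complex structure $J$, then $C$ commutes and $\tau$ anticommutes with $J$.

For an invariant subspace $F\subset V$, let $\h_F\subset\so(F)$ be the restriction of $\h$. We call $F$ {\it rigid} (for the given triple) if $N^*F\subset F$ and $\la Nz,z\ra=0$ for all $z\in F$. An orthogonal sum of rigid subspaces is rigid, and $V$ is rigid exactly when $\tau=0$. The words isotropic and Lagrangian refer to $\omega$.

\begin{lem}\label{lemRigid}
Let $V=L\oplus F$ be an invariant orthogonal decomposition with $L\neq0$.
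\begin{itemize}
\item[1.] If $\dim L\geq3$ and $L$ is not isotropic, then $F$ is rigid. This applies whenever $\dim F<m$.
\item[2.] If $L$ is Lagrangian, then there is $c\in\Real$ such that
\begin{equation}\label{c}
\pr_FNx=c\,\psi x,\qquad R(x,y)|_F=-c\,\psi x\wedge\psi y,\qquad x,y\in L.
\end{equation}
Suppose moreover that $F$ is not rigid. Then $\h_F=\so(F)$, and if $c=0$, there are $x\in L$, $y\in F$ such that $\omega(x,y)=0$ and $R(x,y)|_F$ has rank two.
\item[3.] If $F$ is rigid, then $R|_F=R'+\omega\otimes C_F$, where $C_F=\pr_FC|_F$ and $R'$ is an $\h_F$-valued curvature tensor on $F$, extended by zero.
\end{itemize}
\end{lem}

{\bf Proof.} For $z\in F$, define $p_z,q_z\in L^*$ by $p_z(x)=\omega(x,z)$ and $q_z(x)=\la Nx,z\ra$. For $x,y\in L$, the $F$-component of \eqref{B} is
\begin{equation}\label{LLF}
R(x,y)z=\pr_F\big(\omega(x,y)Nz+p_z(y)Nx-p_z(x)Ny\big).
\end{equation}
Pairing with $z$ both this equality and \eqref{B} for three vectors of $L$, we get
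\begin{equation}\label{pq}
\la\tau z,z\ra\,\omega|_L=p_z\wedge q_z,\qquad \omega|_L\wedge q_z=0.
\end{equation}

1. Suppose that some $q_z$ is non-zero. Then $\omega|_L=\alpha\wedge\beta\neq0$, and all $q_z$ lie in $\spn\{\alpha,\beta\}$. The first equality in \eqref{pq} gives $p_z\in\spn\{\alpha,\beta\}$ whenever $q_z\neq0$, hence for all $z$. A non-zero vector of $L$ annihilated by $\alpha$ and $\beta$ then lies in the kernel of $\omega$, which is impossible. So all $q_z$ vanish, and then $\la\tau z,z\ra=0$.

2. Now $\psi L=F$, the map $z\mapsto p_z$ is an isomorphism, and $p_z\wedge q_z=0$. Hence $q_z=cp_z$ for a constant $c$, and \eqref{c} follows from \eqref{LLF}. If $c\neq0$, then $\h_F=\so(F)$.

Let $c=0$ and let $F$ be non-rigid, so that $\tau_F=\pr_F\tau|_F\neq0$. For $x\in L$, $y\in F$ with $\omega(x,y)=0$, formula \eqref{RA} gives
$$R(x,y)|_F=-\psi x\wedge\tau_Fy-\pr_F\tau x\wedge\pr_F\psi y-\la Cx,y\ra\pr_F\psi|_F.$$
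The last two terms vanish if $F$ is isotropic. Otherwise $L$ is rigid by part 1, so $N$ preserves both $L$ and $F$, and they vanish again. Take for $y$ an eigenvector of $\tau_F$ with non-zero eigenvalue. The vector $\psi x$ runs through $F\cap y^\perp$, so $\h_F$ contains $y\wedge F$, which generates $\so(F)$.

3. We have $\pr_FN=C_F\pr_F$. Hence $R'=R|_F-\omega\otimes C_F$ is an $\so(F)$-valued curvature tensor on $V$. By pair symmetry, $R'(x,\cdot)=0$ for $x\in L$. Since $\omega(x,\cdot)\neq0$ for $x\neq0$, this gives $C_F\in\h_F$. \qed

\section{Irreducible linear Lie algebras}\label{secLin}

Let $\f\subset\so(U)$ be irreducible. Its orbits are those of the corresponding compact connected group, and $\f$ is called {\it transitive} if the unit sphere is an orbit. We use the following known results.

\begin{itemize}
\item[(F1)] The transitive algebras are $\so(k)$, $\un(k)$, $\su(k)$, $\spl(k)$, $\spl(k)\oplus\un(1)$, $\spl(k)\oplus\spl(1)$, $\g_2\subset\so(7)$, $\spin(7)\subset\so(8)$ and $\spin(9)\subset\so(16)$, see \cite{Besse}.

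\item[(F2)] Each of the following algebras is the annihilator in $\mathfrak{gl}(U)$ of an exterior form: $\spin(7)$ and $\spl(k)\oplus\spl(1)$, $k\geq2$, of a 4-form; $\g_2\subset\so(7)$ and the adjoint representation of a compact simple Lie algebra of dimension greater than three, of a 3-form. See \cite{Bryant,Salamon} and \cite[Theorem 2.2]{Le}.

\item[(F3)] Suppose that the minimal codimension of the orbits of $\f$ in $U$ is $r\in\{2,3\}$. Then either $\f$ is contained in the isotropy algebra of an irreducible symmetric space of rank $r$ and has the same orbits, or $\f$ is $\so(2)\oplus\spin(9)$ on $\Real^2\otimes\Real^{16}$, or $\f$ is a subalgebra $\un(2)\oplus\spl(k)$ or $\spl(1)\oplus\spl(k)$ of $\spl(2)\oplus\spl(k)$ acting on quaternionic $2\times k$ matrices, $k\geq2$ \cite{HL,Dadok,Straume}.

\item[(F4)] The compact irreducible symmetric spaces of rank two whose root multiplicities all satisfy $m_\alpha+m_{2\alpha}\leq2$ are, locally, $\mathrm{SU}(3)/\mathrm{SO}(3)$, $\mathrm{Gr}_2(\Real^5)$, $\mathrm{Gr}_2(\Real^6)$, $\mathrm G_2/\mathrm{SO}(4)$ and the groups $\mathrm{SU}(3)$, $\mathrm{Sp}(2)$, $\mathrm G_2$ \cite{Helgason}. For these spaces, no proper subalgebra of the isotropy algebra has the same orbits \cite{EH}.
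\end{itemize}

\begin{lem}\label{lemRank}
Suppose that $\f\subset\so(U)$ is irreducible, is not transitive, and contains a non-zero element $A$ of rank at most four. Then $\f$ is one of the following: $\so(k)\oplus\so(2)$ on $\Real^k\otimes\Real^2$, $k\geq3$; $\un(k)\oplus\su(2)\subset\spl(k)\oplus\spl(1)$ on $\Co^k\otimes\Co^2$, $k\geq3$; $\so(3)$ on $\Real^5$; the adjoint representation of $\su(3)$.
\end{lem}

{\bf Proof.} For $\dim U\leq6$, the only non-transitive irreducible algebras are $\so(3)\subset\so(5)$ and $\so(3)\oplus\so(2)\subset\so(6)$. So let $\dim U\geq7$.

Let $\mathfrak l\subset\f$ be a non-zero subalgebra and $P=\mathfrak lU$. The algebra $\f$ is the sum of the centralizer of $\mathfrak l$, which preserves $P$, and of $[\mathfrak l,\f]$, which maps $P^\perp$ to $P$. Therefore $P+\f P$ is invariant, and
\begin{equation}\label{PfP}
U=P+\f P=P+[\mathfrak l,\f]P.
\end{equation}

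{\it Step 1: $\f_\Co$ contains no non-zero decomposable bivector.} Otherwise, by Borel's fixed point theorem, some highest weight vector $X\in\f_\Co$ is decomposable. Non-zero central elements are invertible, so $X$ is a root vector. The corresponding subalgebra $\mathfrak l\cong\su(2)$ has $P_\Co=XU_\Co+\bar XU_\Co$, whence $P=\Real^3$ or $P=\Ha$. The group of $\mathfrak l$ is transitive on the unit sphere of $P$ and fixes $P^\perp$ pointwise. So the projection of $\f p$ to $P^\perp$ is the same for all unit vectors $p\in P$, and by \eqref{PfP} it equals $P^\perp$. Then $\f p=p^\perp$, and $\f$ is transitive, a contradiction.

{\it Step 2: a grading.} By Step 1, the non-zero eigenvalues of $H=-iA$ are $\pm a,\pm b$, where $a\geq b>0$. Let $x,\bar x,y,\bar y$ be corresponding eigenvectors, and let $U_0=\ker H$. Suppose that $a>b$. The positive eigenspaces of $\operatorname{ad}H$ in $\wedge^2U_\Co$ are
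$$\Co\,x\wedge y,\qquad x\wedge U_0,\qquad y\wedge U_0,\qquad\Co\,x\wedge\bar y,$$
except that the last two merge when $a=2b$. By Step 1, $\f_\Co$ can meet only the merged eigenspace, and in at most a line. Then \eqref{PfP} for $\mathfrak l=\Real A$ gives $\dim U_0\leq2$, which contradicts $\dim U\geq7$.

Thus we may assume $a=b=1$. Indexing eigenspaces of $H$ by eigenvalues and using Step 1 again, we have
$$U_\Co=U_1\oplus U_0\oplus U_{-1},\quad\dim U_{\pm1}=2,\qquad\f_\Co=\f_1\oplus\f_0\oplus\f_{-1},\quad 0\neq\f_{-1}\subset U_{-1}\wedge U_0,$$
and, since an element of $U_{-1}\wedge U_0$ annihilating a non-zero vector of $U_1$ is decomposable,
\begin{equation}\label{inj}
Bx\neq0\quad\text{for all non-zero }B\in\f_{-1},\ x\in U_1.
\end{equation}

{\it Step 3: two observations.} Consider an irreducible module $Y$ in which the top eigenspace of $H$ is a line $\Co x$. The next eigenspaces are $\f_{-1}x$, $\f_{-1}^2x$, and so on.

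(i) If there are two eigenspaces, then $\f_{\pm1}$ fill the two off-diagonal blocks, and so generate $\mathfrak{sl}(Y)$.

(ii) Suppose that there are three eigenspaces, the lowest being a line, and that $B\mapsto Bx$ is injective on $\f_{-1}$. The highest weight orbit in $\mathbb PY$ is the closure of the set of points $[x+Bx+\frac12B^2x]$, so it is a quadric hypersurface. The quadric is non-degenerate by irreducibility. Comparing dimensions gives $\f_{\pm1}=\so(Y)_{\pm1}$, so the semisimple part acts as $\so(Y)$.

{\it Step 4: the cases.} Let $Z$ be an irreducible summand of $U_\Co$ with $Z_1\neq0$. Either $U_\Co=Z$, or $U_\Co=Z\oplus Z^*$ and $\dim Z_1+\dim Z_{-1}=2$. If $\dim Z_1=1$, then (ii) and the irreducibility of $U$ give $\f=\so(k)\oplus\so(2)$.

Let $\dim Z_1=2$. Choose simple roots for which $H$ is dominant, and let $\Pi_1$ be the set of those with $\alpha(H)=1$. By \eqref{inj}, the highest weight $\lambda$ of $Z$ has a positive label at each $\alpha\in\Pi_1$. The $\f_0$-module $Z_1$ is irreducible of dimension two. Hence $\lambda$ has exactly one further non-zero label, equal to $1$, at a root $\beta$ forming a component $A_1$ of the diagram of $\f_0$.

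Suppose that the simple ideal $\s$ containing $\beta$ has no root in $\Pi_1$. Then $\s=\mathfrak{sl}(2,\Co)$ and $Z=Y\otimes\Co^2$, where $Y$ is a module of the complementary ideal with $\dim Y_1=1$. If $Y_{-1}\neq0$, then $U_\Co=Z$ and $Y$ is orthogonal by (ii). This makes the irreducible orthogonal module $Z$ symplectic, which is impossible. So $Y_{-1}=0$, and (i) gives $\f=\un(k)\oplus\su(2)$. For $k=2$ this is $\so(4)\oplus\so(2)$.

Finally, let $\s$ have a root $\alpha\in\Pi_1$. Let $\delta(\mu)$ be the difference of the extreme eigenvalues of $H$ in the module of highest weight $\mu$. The function $\delta$ is additive, and it takes positive integer values on the fundamental weights of each ideal meeting $\Pi_1$. As $\delta(\lambda)\leq2$, we get $\lambda=\varpi_\alpha+\varpi_\beta$ and $\delta(\varpi_\alpha)=1$. By (i), $\s=\mathfrak{sl}(k,\Co)$ and $\alpha$ is an end node. The condition on $\beta$ gives $k=3$. Then $Z$ is the adjoint module, $\dim Z_{-1}=2$, and $U_\Co=Z$. \qed

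\section{The irreducible case}\label{secIrr}

\begin{lem}\label{lemSp}
If $\h\subset\spl(k)\oplus\spl(1)$, $m=2k\geq6$, or if $\h\subset\spl(2)\oplus\un(1)$, $m=4$, then every triple for $\h$ has $\tau=0$.
\end{lem}

{\bf Proof.} The first case follows from Lemma~\ref{lemForms} and (F2).

In the second case, $\h$ preserves a complex structure, and it preserves a symplectic form $\sigma$ on $E=V^{1,0}$ up to scale. By Lemma~\ref{lemForms}, $C\bar E\subset\bar E$ and $\tau\bar E\subset E$. The $E$-component of \eqref{B} gives
\begin{equation}\label{03}
\mathfrak S\,\omega(x,y)\tau w=0,\qquad x,y,w\in\bar E,
\end{equation}
and $R(x,y)z=\omega(y,z)\tau x-\omega(x,z)\tau y$ for $z\in E$ and $x,y\in\bar E$ with $\omega(x,y)=0$. Define $a,b:\bar E\to E^*$ by $ax=\omega(x,\cdot)$ and $bx=\sigma(\tau x,\cdot)$. Since $R(x,y)\cdot\sigma\in\Co\sigma$,
\begin{equation}\label{ab}
ax\wedge by+bx\wedge ay\in\Co\sigma\quad\text{whenever }\omega(x,y)=0.
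\end{equation}

Suppose that $b\neq0$. If $\omega|_{\bar E}=0$, then $a$ is invertible, and $ba^{-1}$ acts on $\wedge^2E^*$, as a derivation, with rank at most one. But a non-zero scalar acts with rank six, and a non-scalar endomorphism acts with rank at least two, as one sees on $v\wedge E^*$ for a non-eigenvector $v$.

If $\omega|_{\bar E}\neq0$, then \eqref{03} shows that $\omega|_{\bar E}$ has a two-dimensional kernel $F$, and that $bF=0$. The map $a$ is injective on $F$ because $\omega$ is non-degenerate. For $x\in F$ and $y\in\bar E$, the decomposable form $ax\wedge by$ is a multiple of $\sigma$ by \eqref{ab}, so it is zero. Varying $x$, we get $b=0$, a contradiction. \qed

\begin{prop}\label{propIrr}
Let $\h$ be irreducible and admit a triple with $\tau\neq0$. Then $\h$ is one of $\so(2m)$, $\un(m)$, $\su(m)$, $\so(m)\oplus\so(2)$, $\spin(7)$, $\spl(2)\oplus\spl(1)$, $\spin(9)$, or the isotropy algebra of $\mathrm G_2/\mathrm{SO}(4)$.
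\end{prop}

{\bf Proof.} The adjoint representations of $\su(3)$, $\spl(2)$ and $\g_2$ are excluded by Lemma~\ref{lemForms} and (F2). Hence, if $\h$ is transitive or has a non-zero element of rank at most four, the statement follows from (F1) and Lemmas~\ref{lemRank} and~\ref{lemSp}. Assume that neither is the case.

For $v\neq0$, let $\nu_v=(\h v)^\perp$ be the normal space of the orbit, and let $\nu'_v=\nu_v\cap\{\psi v,Cv\}^\perp$. For $w\in\nu'_v$, Lemma~\ref{lemK} gives $K(v\wedge w)\in\h$, so $K(v\wedge w)=0$. By \eqref{Kzero},
\begin{equation}\label{alt}
Tv\in\Real v\qquad\text{or}\qquad\nu'_v\subset\spn\{v,Tv\}.
\end{equation}
If a non-zero orbit has codimension at least five, then by \eqref{alt} it consists of eigenvectors of $T$. The orbit is connected and spans $V$, so $T$ is a scalar. As $\tr T=0$, this contradicts $\tau\neq0$. Thus $\dim\nu_v\leq4$ for all $v\neq0$.

Suppose that $\dim\nu_v=4$ for all $v\neq0$. Then \eqref{alt} gives $Tv\in\nu_v$, that is, $AT=T^*A$ for all $A\in\h$. Take an orthonormal basis $A_i$ of $\h$ and rescale it so that $\sum A_i^2=-1$. The symmetric part $S$ of $T$ satisfies $S=-\sum A_iSA_i$, whence $\sum\tr[A_i,S]^2=0$. The operators $[A_i,S]$ are symmetric, so they vanish, and $S$ is a traceless scalar. Thus $T$ is skew-symmetric and anticommutes with $\h$. It therefore both commutes and anticommutes with $[\h,\h]$. Since $[\h,\h]V=V$, we again get $T=0$.

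Consequently (F3) applies. The last algebras listed there have orbits of codimension at least five, since the orbit of a matrix of rank one has codimension $16$ in $\Real^2\otimes\Real^{16}$ and at least $4k-3$ in the quaternionic cases. So $\h$ has the orbits of an isotropy representation of rank $r\in\{2,3\}$. For $v$ in a Cartan subspace,
$$\dim\nu_v=r+\sum_{\alpha>0,\ \alpha(v)=0}m_\alpha.$$
Taking $v$ on the edges of a Weyl chamber, we find that $r=2$ and that $m_\alpha+m_{2\alpha}\leq2$ for all $\alpha$. Now (F4) completes the proof. \qed

\section{The reducible case}\label{secRed}

Let three copies of $\spl(1)=\operatorname{Im}\Ha$ act on $\Real^8=\Ha\oplus\Ha$ by
$$(p,q,r)\cdot(u,w)=(pu-uq,\ rw-wq).$$
Denote this subalgebra of $\so(8)$ by $\q_9$, and its subalgebra given by $r\in\Real i$ by $\q_7$. Thus
$$\q_9=\spl(1)\oplus\spl(1)\oplus\spl(1),\qquad\q_7=\spl(1)\oplus\spl(1)\oplus\un(1).$$

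\begin{prop}\label{propRed}
Let $\h$ be reducible and admit a triple with $\tau\neq0$. Then $\h$ is the diagonal $\so(m)$ on $\Real^m\oplus\Real^m$, or $\q_7$, or $\q_9$, or $\h=\ii\oplus\kk\subset\so(U)\oplus\so(U^\perp)$, where $\dim U\geq m$ and one of the following holds:
$$\ii=\so(U);\qquad\ii=\un(m-1),\ \dim U=2m-2;\qquad\ii=\so(3)\text{ is irreducible},\ \dim U=5>m.$$
\end{prop}

{\bf Proof.} Since $\tau\neq0$, some irreducible summand $U$ is not rigid. Put $W=U^\perp\neq0$, and let $\ii=\h\cap\so(U)$, which is an ideal of $\h_U$. By Lemma~\ref{lemRigid}, $\dim U\geq m$, and $W$ is isotropic or two-dimensional. Note that $\ii=\h_U$ implies $\h=\ii\oplus\h_W$.

\smallskip
{\it Case 1: $\dim U=m$.} Here $W$ is Lagrangian. We apply part 2 of Lemma~\ref{lemRigid} with $L=W$ and $F=U$. It gives $\h_U=\so(U)$ and a constant $c$. If $\ii\neq\so(U)$, then either $\ii=0$, or $m=4$ and $\ii=\spl(1)$.

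Let $\ii=0$. Comparing dimensions, we see that $\h$ projects isomorphically onto both $\so(U)$ and $\so(W)$. Hence $\h$ is the diagonal $\so(m)$, unless $m=8$ and $W$ is a half-spin module of $\so(U)$. We exclude the latter possibility.

Choose $x_i\in W$ so that the vectors $e_i=\psi x_i$ form an orthonormal basis of $U$. If $c\neq0$, then \eqref{B} on $W$ and \eqref{c} give, in terms of Clifford multiplication, $\mathfrak S\,e_ie_jx_k=0$ for distinct $i,j,k$. Multiplying by $e_ie_je_k$, we get $e_ix_i+e_jx_j+e_kx_k=0$ for all such indices. This forces $x_i=0$, which is absurd. So $c=0$, that is, $NW\subset W$. Also $NU\subset U$: by the same argument if $U$ is Lagrangian, and by part 1 of Lemma~\ref{lemRigid} otherwise. Take $x\in W$, $y\in U$ as in part 2 of that lemma. Then $R(x,y)=-K(x\wedge y)$ has rank at most four. But it has rank two on $U$, so it is invertible on the half-spin module $W$, a contradiction.

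Let $m=4$ and $\ii=\spl(1)$. Then $\h=\ii\oplus\s\oplus\jj$, where $\jj=\h\cap\so(W)$ and $\s\cong\spl(1)$ acts on $U$ as the other simple ideal of $\so(U)$. If $\jj\neq0$, then $\h_W\cong\s\oplus\jj$ is $\un(2)$ or $\so(4)$, and $\h$ is $\q_7$ or $\q_9$.

Suppose that $\jj=0$. Then $\h_W$ is $\so(3)$ or $\su(2)$, and $W$ is rigid by Lemma~\ref{lemRigid}. If $c=0$, then $N$ preserves $U$ and $W$, and $\tau W=0$. For $x,y$ as above, $R(x,y)=-\psi x\wedge\tau y$ is then an element of rank two in $\ii$, which is impossible.

So $c\neq0$. Let $L_1,L_2,L_3$ be the restrictions to $W$ of an orthonormal basis of $\s$, regarded as 2-forms. As $W$ is isotropic, $R$ restricts to a curvature tensor $\sum F_a\otimes L_a$ on $W$. Hence $F_a=\sum S_{ab}L_b$ with $S$ symmetric, and $\sum F_a\wedge L_a=0$. By \eqref{c}, the $F_a$ are, up to a common non-zero factor, the pull-backs under $\psi$ of an orthonormal basis of $\wedge^2_+U$, for a suitable orientation. So $F_a\wedge F_b=\delta_{ab}\mu$ with $\mu\neq0$. For $\h_W=\so(3)$ this contradicts $L_a\wedge L_b=0$. For $\h_W=\su(2)$ it makes $S$ a traceless symmetric $3\times3$ matrix whose square is a non-zero scalar, and there is no such matrix.

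\smallskip
{\it Case 2: $\dim U>m$.} Now $W$ is rigid. Hence $NU\subset U$, $\tau W\subset U$, and $\la Cx,y\ra=\la\tau x,y\ra$ for $x\in W$, $y\in U$. For non-zero $x\in W$, put $U_x=U\cap\{\psi x,\tau x\}^\perp$. Then
\begin{equation}\label{Ki}
K(x\wedge y)\in\ii,\qquad y\in U_x.
\end{equation}
Indeed, this element lies in $\h$ by Lemma~\ref{lemK}, and its restriction to $W$ is $\pr_W\psi x\wedge\pr_W\tau y$. If $W$ is isotropic, the first factor is zero. If $\dim W=2$, the two factors are proportional, both being orthogonal to $x$.

We claim that $\ii$ has a non-zero element of rank at most four. We may suppose that all elements \eqref{Ki} vanish. Since $\dim U_x\geq2$, \eqref{Kzero} shows that every non-zero $x\in W$ is an eigenvector of $T$. So $T|_W$ is a scalar $\lambda$, and
$$U_x=U\cap(\psi x)^\perp,\qquad(T+\lambda)U_x\subset\Real x.$$
Suppose that $\lambda\neq0$. Then $\psi W\subset U$, and independent vectors $x$ give distinct hyperplanes $U_x\subset U$. On $V/W$, the eigenvalue $-\lambda$ of $T$ therefore has multiplicity $\dim U$ if $\dim W\geq2$, and at least $2m-2$ if $\dim W=1$. Both numbers exceed $m$, which is impossible.

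So $\lambda=0$. Then $\tau V\subset U$ and $\rk\tau\leq2$. All values of $K$ lie in $\tau V\wedge V$, so they have rank at most four and no component in $\so(W)$. If no non-zero value lay in $\h$, then $K$ would vanish on $(\h+\Real\psi+\Real C)^\perp$ by Lemma~\ref{lemK}. Being skew-symmetric, it would take values in $\h+\Real\psi+\Real C$, and so $\rk K\leq2$. But \eqref{Kzero}, applied to a non-eigenvector of $T$, gives $\rk K\geq2m-2$. This proves the claim.

Non-zero elements of $\spin(9)$ have rank at least eight, as is seen from the weights $\frac12(\pm1,\pm1,\pm1,\pm1)$. By (F1) and Lemma~\ref{lemRank}, three possibilities remain.

(a) $\h_U$ is $\so(U)$ or $\so(3)\subset\so(5)$. If $\h_U$ is simple, then $\ii=\h_U$. Otherwise $\dim U=4$ and $\dim W=2$, so $\ii\supset[\h,\h]=\so(U)$.

(b) $\h_U$ is contained in one of the algebras of (F2). Let $\phi$ be the corresponding form, extended by zero to $V$; its kernel is $W$. Its degree is at most $m-1$, because $2m>\dim U$. Lemma~\ref{lemForms} gives $N\cdot\phi=0$. Hence $NW\subset W$ and $N|_U$ is skew-symmetric, so $U$ is rigid, a contradiction.

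(c) $\h_U$ commutes with an orthogonal complex structure $J$ on $U$. Applying Lemma~\ref{lemForms} to its K\"ahler form, we find that $NW\subset W$, so $\tau W=0$, and that $\tau|_U\neq0$ anticommutes with $J$. By \eqref{pq} with $L=W$, the space $W$ is isotropic. By \eqref{Ki}, $\psi x\wedge\tau y$ commutes with $J$, so $\tau U_x\subset\Co\psi x$. As $U_x+JU_x=U$, we get $\tau U=\Co\psi x$ for every non-zero $x\in W$. The dimension of $W$ is even, so it equals two and $\psi W=\tau U$.

Choose $x$ so that $e=\psi x$ is an eigenvector of $\tau$, and take $y=Je$ in \eqref{Ki}. This gives $e\wedge Je\in\ii$. The space $[e\wedge Je,\h_U]\subset\ii$ is a complex subspace of the off-diagonal block $\operatorname{Hom}_\Co(\Co e,U\cap(\Co e)^\perp)$ of $\un(U)$, and by \eqref{PfP} it is the whole block. Together with $e\wedge Je$, it generates $\un(U)$. So $\ii=\h_U=\un(m-1)$. \qed

\section{Classification}\label{secClassif}

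\begin{theorem}\label{thMain}
A subalgebra $\h\subset\so(2m)$, $m\geq2$, is the horizontal holonomy algebra of a connected contact sub-Riemannian manifold of dimension $2m+1$ if and only if it is conjugate to one of the following:
\begin{itemize}
\item[1.] the holonomy algebra of a Riemannian manifold of dimension $2m$;
\item[2.] the orthogonal complement of $a_1J_1+\cdots+a_rJ_r$ in the holonomy algebra of a Hermitian symmetric space of real dimension $2m$ without flat factor, where $J_1,\dots,J_r$ are the complex structures of the irreducible factors and all $a_i\in\Real$ are non-zero;
\item[3.] $\q_7$ or $\q_9$, where $m=4$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thTorsion}
Let $(M,\theta,g)$ be a connected contact sub-Riemannian manifold of dimension $2m+1\geq7$ that is not K-contact. Then $\hol(\nabla)$ is one of the following:
\begin{itemize}
\item[(a)] $\so(2m-k)\oplus\kk$, where $0\leq k\leq m$ and $\kk\subset\so(k)$ is a Riemannian holonomy algebra;
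\item[(b)] $\un(m)$, $\su(m)$, $\un(m-1)$ or $\un(m-1)\oplus\un(1)$;
\item[(c)] $\so(m)$ or $\so(m)\oplus\so(2)$, acting on $\Real^m\otimes\Real^2$;
\item[(d)] $\q_7$ or $\q_9$, where $m=4$;
\item[(e)] $\so(3)\oplus\kk\subset\so(5)\oplus\so(2m-5)$ with $\so(3)$ irreducible on $\Real^5$, where $m\in\{3,4\}$; $\spin(7)$, $\spl(2)\oplus\spl(1)$ or the isotropy algebra of $\mathrm G_2/\mathrm{SO}(4)$, where $m=4$; $\spin(9)$, where $m=8$.
\end{itemize}
\end{theorem}

\begin{rem}
Neither $\q_7$ nor $\q_9$ is an ideal, of any codimension, in a Riemannian holonomy algebra $\g\subset\so(8)$. Such a $\g$ would preserve the two inequivalent summands of $\Ha\oplus\Ha$. By the de~Rham theorem, each simple ideal of $\g$ would act on only one of them, whereas the middle copy of $\spl(1)$ acts on both.
\end{rem}

\begin{rem}
Theorem~\ref{thTorsion} is a necessary condition only. The algebras $\un(m)$, $\su(m)$ and the diagonal $\so(m)$ form the pseudo-Hermitian list of \cite{GLL}. In Section~\ref{secEx} we realize (a) with $k\geq1$, and (d), with non-zero torsion. We do not claim this for the other entries. This has no effect on Theorem~\ref{thMain}, since they all occur on K-contact manifolds.
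\end{rem}

{\bf Proof of Theorems \ref{thMain} and \ref{thTorsion}.} Let $\h=\hol_o(\nabla)$.

Suppose first that $m\geq3$ and $\tau\not\equiv0$. Some transported triple has $\tau\neq0$, so Propositions~\ref{propIrr} and~\ref{propRed} apply. For Theorem~\ref{thTorsion}, it remains to show that the algebra $\kk$ in (a) is a Riemannian holonomy algebra. We may assume that $\kk\neq\so(k)$. By parts 1 and 2 of Lemma~\ref{lemRigid}, the subspace $\Real^k$ is then rigid for every transported triple. By part 3 and \eqref{AS}, $\kk$ is spanned by the values of $\kk$-valued curvature tensors, as required.

In the resulting list, (d) is of type 3 of Theorem~\ref{thMain}. The diagonal $\so(m)$ is of type 2, the symmetric space being the complex quadric. All other entries are of type 1; for (e), note that every subalgebra of $\so(3)$ is a Riemannian holonomy algebra.

Let $m=2$. The subalgebras of $\so(4)$ are $0$, $\so(2)$, $\so(2)\oplus\so(2)$, $\so(3)$, $\su(2)$, $\un(2)$, $\so(4)$, which are of type 1, and the remaining lines in $\so(2)\oplus\so(2)$, which are of type 2.

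The case $\tau\equiv0$ is due to \cite{Gal,GLL}; we include a short argument. The holonomy algebras at the points of $M$ form a parallel subbundle of $\so(D)$, which contains $\nabla_XC=-R^W(\xi,X)$. So the component of $C$ orthogonal to this subbundle is $\nabla$-parallel. Its value $A$ at $o$ commutes with $\h$, and $\g=\h\oplus\Real A$ is a Lie algebra. For each transported triple, $R_0=R-\omega\otimes C$ is a $\g$-valued curvature tensor with
$$\la R_0(\cdot,\cdot),A\ra=-|A|^2\omega.$$
Together with \eqref{AS}, this shows that the values of the tensors $R_0$ span $\g$. So $\g$ is a Riemannian holonomy algebra, and $\h$ is of type 1 if $A=0$. Let $A\neq0$. The tensor $R_0$ splits along the de~Rham decomposition of $\g$. Since $\omega$ is non-degenerate, there is no flat factor, and $A$ has a non-zero component in each irreducible factor. An irreducible Riemannian holonomy algebra with non-zero center is that of a Hermitian symmetric space. Hence $\h$ is of type 2.

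For existence, we use the construction of \cite{Gal}. Let $B$ be a ball of dimension $2m$ with a metric of holonomy algebra $\g$, and let $d\alpha$ be a symplectic form on $B$. Equip $\Real\times B$ with $\theta=dt+\alpha$ and the lifted metric. It is simply connected and K-contact, its Reeb field is complete, and $\hol(\nabla^\tau)=\g$. By \cite[Theorems 5 and 6]{Gal}, $\hol(\nabla)=\g$ unless $d\alpha$ is a constant linear combination of the Ricci forms of the K\"ahler factors. Choosing $d\alpha$ outside this finite-dimensional space realizes type 1.

For type 2, take $B$ in the symmetric space and let $d\alpha=\la R^B(\cdot,\cdot),\sum a_iJ_i\ra$, which is parallel and non-degenerate. Then \eqref{AS} gives the required orthogonal complement. Type 3 is realized in Proposition~\ref{propEx} below. \qed

\section{Consequences and examples}\label{secEx}

\subsection{Two constructions}\label{subConstr}

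Let $(B,g_B)$ be a connected Riemannian manifold of dimension $m$, and let $\nu:B\to S^m\subset\Real^{m+1}$ be a local diffeomorphism. The bundle $E=\nu^*TS^m$, with fibres $\nu^\perp$, carries the pull-back $\nabla^E$ of the round Levi-Civita connection. Put
$$M=B\times\Real^{m+1},\qquad\theta=\la\nu,dy\ra,\qquad y\in\Real^{m+1}.$$
Then $D=TB\oplus E$, both summands are isotropic, and $d\theta(X,e)=\la d\nu(X),e\ra$. So $\theta$ is a contact form, and its Reeb field is $\nu$. Let $g$ be the orthogonal sum of $g_B$ and the Euclidean metric of $E$.

\begin{lem}\label{lemConstr}
The Wagner connection of $(M,\theta,g)$ is the pull-back of $\nabla^B\oplus\nabla^E$. In particular, $\Hol(\nabla)$ is the holonomy group of the bundle $TB\oplus E$ over $B$. Moreover, $N|_{TB}=d\nu$ and $N|_E=0$.
\end{lem}

{\bf Proof.} For sections $X$ of $TB$ and $e,e'$ of $E$ that do not depend on $y$, we have $\pi[X,e]=\nabla^E_Xe$ and $[e,e']=0$. So the pull-back connection, which is metric, extends the Schouten connection. Its curvature vanishes on $TB\wedge E$, which contains $(d\theta)^{-1}$. Finally, $NX=[X,\xi]=d\nu(X)$ and $Ne=[e,\xi]=0$. \qed

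\smallskip

The second construction realizes (a) of Theorem~\ref{thTorsion} for $1\leq k\leq m$. Let $g_B$ be a metric with holonomy algebra $\kk$ on a ball $B$ with coordinates $b_1,\dots,b_k$. On $\Real\times B\times\Real^{2m-k}$, put
$$\theta=dt+\sum_{i=1}^kb_i\,dy_i+\sum_{j=k+1}^my_j\,dy_{j+m-k},\qquad g=g_B+e^{2t}\sum dy_j^2.$$
By the Koszul formula, $TB$ and $E=TB^\perp\subset D$ are parallel, and the connection on $TB$ is pulled back from $B$. Both distributions are preserved by $[\xi,\cdot]$, hence by $N$. The torsion is the projection onto $E$, and $\psi(TB)\subset E$. Lemma~\ref{lemK} gives $\psi x\wedge E\subset\hol(\nabla)$ for $x\in TB$. Thus $\hol(\nabla)=\so(2m-k)\oplus\kk$.

\subsection{The two exceptional algebras}

By Lemma~\ref{lemConstr}, we need a four-manifold whose bundle $\wedge^2_+$, with its connection, is pulled back from the round sphere, while $\wedge^2_-$ is not. The examples below are local.

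\begin{prop}\label{propEx}
Both $\q_7$ and $\q_9$ are horizontal holonomy algebras of nine-dimensional contact sub-Riemannian manifolds.
\end{prop}

{\bf Proof.} Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. Let $\sigma_i$ be left-invariant forms on $\mathrm{SU}(2)$ with $d\sigma_i=-\sigma_j\wedge\sigma_k$, and let $X_i$ be the dual frame. We recall the standard formulas for a metric $dr^2+\sum f_i(r)^2\sigma_i^2$. The bundles $\wedge^2_\pm$ have the frames
$$\Sigma_i^\pm=f_i\,dr\wedge\sigma_i\pm f_jf_k\,\sigma_j\wedge\sigma_k.$$
Their connection forms are uniquely determined by $d\Sigma_i^\pm=A_k^\pm\wedge\Sigma_j^\pm-A_j^\pm\wedge\Sigma_k^\pm$, which gives
$$A_i^\pm=a_i^\pm\sigma_i,\qquad a_i^\pm=\frac{f_j^2+f_k^2-f_i^2}{2f_jf_k}\pm f_i'.$$
The curvature forms are
\begin{equation}\label{F}
dA_i+A_j\wedge A_k=a_i'\,dr\wedge\sigma_i+(a_ja_k-a_i)\,\sigma_j\wedge\sigma_k.
\end{equation}
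For the unit sphere $S^4$ with polar angle $\rho$, we have $f_i=\frac12\sin\rho$ and $a_i^\pm=\frac12(1\pm\cos\rho)$.

Fix $\varepsilon\in\{0,\frac14\}$, and solve
$$f'=\frac s2-\varepsilon,\qquad fs'=(1+\varepsilon)(s-1),\qquad f(0)=1,\quad s(0)=\frac12$$
on an interval $I\ni0$ where $f>0$ and $\varepsilon<s<1$. Note that $s'\neq0$. On $B=I\times\mathrm{SU}(2)$, take $f_1=f_2=f$ and $f_3=sf$. Since $(sf)'=s-1-\varepsilon+s^2/2$, we get
$$a_1^+=a_2^+=a_3^+=s-\varepsilon,\qquad a_1^-=a_2^-=\varepsilon,\qquad a_3^-=2+\varepsilon-s-s^2.$$
Define $\nu:B\to S^4$ by $\nu(r,u)=(\rho(r),u)$, where $\frac12(1+\cos\rho)=s-\varepsilon$. It is a local diffeomorphism, and $\wedge^2_+E$ and $\wedge^2_+TB$ have the same connection forms. Hence the holonomy algebra $\h$ of $TB\oplus E$ is contained in $\q_9$. If $\varepsilon=0$, then $\Sigma_3^-$ is parallel on $B$, and $\h\subset\q_7$.

Let $L_i$, $L_i'$, $L_i''$ be the standard bases, with $[L_i,L_j]=L_k$, of the copies of $\spl(1)$ corresponding to $\wedge^2_+$, $\wedge^2_-E$ and $\wedge^2_-TB$. By \eqref{F}, the values of the curvature on $\partial_r\wedge X_i$ are $s'$ times
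$$L_1-L_1',\qquad L_2-L_2',\qquad L_3-L_3'-(1+2s)L_3''.$$
The brackets of the third element with the first two give $L_2+L_2'\in\h$ and $L_1+L_1'\in\h$. So $\h$ contains all $L_i$ and $L_i'$, and then $L_3''$. This proves that $\h=\q_7$ for $\varepsilon=0$.

For $\varepsilon=\frac14$, the curvature on $X_2\wedge X_3$ at $r=0$ has the component $\varepsilon(a_3^--1)L_1''=\frac18L_1''$ in the third copy. So $\h=\q_9$. It remains to apply Lemma~\ref{lemConstr}. \qed

\subsection{The adapted connection}

\begin{cor}
The conclusion of Theorem~\ref{thTorsion} holds for $\hol(\nabla^\tau)$ as well. In particular, $\spl(k)\oplus\un(1)\subset\so(4k)$, $k\geq2$, is never the holonomy algebra of an adapted connection.
\end{cor}

{\bf Proof.} By \eqref{BianchiN}, $(d\theta,\tau,R^\tau)$ is a triple for $\hol(\nabla^\tau)$ at every point, so Propositions~\ref{propIrr} and~\ref{propRed} apply. Consider (a) with $\kk\neq\so(k)$, and pass to the universal cover. By Lemma~\ref{lemRigid}, the parallel distribution $F$ corresponding to $\Real^k$ satisfies $\tau F=0$, and $R^\tau|_F$ is a curvature tensor on horizontal vectors. The identity
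$$g(R^\tau(\xi,X)Y,Z)=g((\nabla_Y\tau)X,Z)-g((\nabla_Z\tau)X,Y)$$
of \cite[Lemma 2.1]{GLL} gives $R^\tau(\xi,\cdot)|_F=0$. By the Ambrose--Singer theorem, $\kk$ is a Riemannian holonomy algebra. For the last statement, note that $\hol(\nabla^\tau)$ is a Riemannian holonomy algebra when $\tau\equiv0$ \cite{Gal,GLL}. \qed

\begin{cor}
Let $m\geq3$. Then $\hol(\nabla)$ is an ideal of codimension at most one in $\hol(\nabla^\tau)$, unless it is an algebra from {\rm(a)} with $k\geq1$, {\rm(c)}, {\rm(d)} or {\rm(e)} of Theorem~\ref{thTorsion}. For each $m\geq3$, there is a manifold with $\hol(\nabla)\cong\so(m)$ and $\hol(\nabla^\tau)=\so(2m)$.
\end{cor}

{\bf Proof.} For K-contact manifolds, the first statement is proved in \cite{GLL}, and for $\so(2m)$ it is trivial. In case (b), pass to the universal cover. By Lemma~\ref{lemForms}, $C$ commutes with every $\nabla^W$-parallel orthogonal complex structure, which is therefore $\nabla^\tau$-parallel. Hence $\hol(\nabla^\tau)$ lies in $\un(m)$ for the first two algebras, and in $\un(m-1)\oplus\un(1)$ for the other two.

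For the example, take $B$ flat in Lemma~\ref{lemConstr}, so that $\hol(\nabla)=\so(E)$. The element $C\in\hol(\nabla^\tau)$ lies in $TB\wedge E$ and maps $TB$ isomorphically onto $E$. Its iterated brackets with $\so(E)$ span $TB\wedge E$, which generates $\so(2m)$. \qed

\subsection{Parallel horizontal spinors}

\begin{cor}
Let $(M,\theta,g)$ be simply connected and not K-contact, let $m\geq3$, and fix a spin structure on $D$. A non-zero $\nabla$-parallel spinor exists if and only if $\hol(\nabla)$ is $\su(m)$, the diagonal $\so(m)$, $\spin(7)$, $\q_7$ or $\q_9$.
\end{cor}

{\bf Proof.} We select the algebras of Theorem~\ref{thTorsion} that annihilate a non-zero spinor. A Riemannian holonomy algebra does so exactly when each of its irreducible factors is $\su(k)$, $\spl(k)$, $\g_2$ or $\spin(7)$ \cite{Wang}. The diagonal $\so(m)$ lies in $\su(m)$. The spinor module of $\q_9$ is $(S_p\oplus S_q)\otimes(S_r\oplus S_q)$, where $S_p,S_q,S_r$ are the standard modules of the three copies of $\spl(1)$, and it contains the trivial module $\wedge^2S_q$. \qed

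\end{document}
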